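\documentclass[12pt,a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newenvironment{dem}{\smallskip\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{The summatory function of $(-2)^{\Omega(n)}$\\ and a conjecture of Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega(n)$ be the number of prime factors of $n$ counted with
multiplicity and $W(x)=\sum_{n\leq x}(-2)^{\Omega(n)}$. Z.-W.~Sun conjectured
that $|W(x)|<x$ for every $x\geq 3078$. The best bound known for large $x$
was $|W(x)|<2260\,x$. We prove the conjecture unconditionally and show that
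$\limsup |W(x)|/x<1$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{parint}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega(n)$ be the number of prime factors of $n$ counted with
multiplicity. In 1956, E.~Grosswald showed (cf. \cite{Gro}) that
$\sum_{n\leq x}2^{\Omega(n)}$ is asymptotic to a constant multiple of
$x\log^2x$. For the signed sum, we write
$$W(x)=\sum_{n\leq x}(-2)^{\Omega(n)}\qquad\text{and}\qquad w(x)=\frac{W(x)}{x}.$$

In 2016, Z.-W.~Sun conjectured (cf. \cite[Conjecture 1.1]{Sun}) that
$|w(x)|<1$ for all $x\geq 3078$. As $w$ has a jump of size $1$ at each power
of $2$, no constant smaller than $1/2$ could be put in place of $1$.
M.~J.~Mossinghoff and T.~S.~Trudgian computed $W(x)$ up to $2x_0$, where
$$x_0=1.25\cdot 10^{14},$$
and found (cf. \cite[\S 5]{MT}, quoted in this form in \cite[Lemma 3.2]{JLT})
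\begin{align}
|w(x)|&<1 &&\text{for } 3078\leq x\leq 2x_0,\label{MT1}\\
|w(x)|&<0.979 &&\text{for } x_0\leq x\leq 2x_0.\label{MT2}
\end{align}

In 2024, D.~R.~Johnston, N.~Leong and S.~Tudzi proved (cf.
\cite[Theorem 1.1]{JLT}) that $w$ is bounded, with $|w(x)|<2260$, and
observed that Sun's constant seemed to be beyond their method. The value of
$$\alpha=\limsup_{x\to\infty}|w(x)|$$
is asked for in \cite[Problem 16]{HKMN}. More recently, R.~Manna has
estimated a logarithmically weighted version of $W$ (cf. \cite{Man}).

Our result is the following.

\begin{theorem}\label{thm}
Sun's conjecture is true:
\begin{equation}\label{sun}
\forall x\geq 3078,\qquad |W(x)|<x.
\end{equation}
Moreover, we have
\begin{equation}\label{sun2}
\forall x\geq x_0,\qquad |W(x)|<0.9995\,x,
\end{equation}
and, for every integer $k\geq 1$,
\begin{equation}\label{drift}
\forall x\geq x_0,\qquad \left|(-1)^k w(2^kx)-w(x)\right|<0.0205.
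\end{equation}
\end{theorem}

No unproved hypothesis is needed. The proof depends on \eqref{MT1},
\eqref{MT2} and the explicit estimates listed in \S\ref{parnot}, which are
computer-assisted and which we take from the literature. The remaining
numerical steps can be checked with a pocket calculator.

Let $U(x)$ be the part of the sum $W(x)$ that comes from the odd integers.
Separating odd and even $n$ gives
\begin{equation}\label{rec}
W(x)+2W(x/2)=U(x),
\end{equation}
whence
\begin{equation}\label{alt}
(-1)^kw(2^kx)-w(x)=\sum_{j=1}^k(-1)^j\frac{U(2^jx)}{2^jx}.
\end{equation}
This device goes back to \cite{Gro}, and the idea of combining it with
\eqref{MT2} is due to \cite{JLT}. It leaves a margin of only $0.021$ for the
right-hand side of \eqref{alt}. We first replace the logarithmic savings of
\cite{JLT} by bounds whose main term is of order $x^{3/4}$. Even then,
estimating \eqref{alt} term by term would give about $0.06$. We therefore
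remove from $U$ a part for which the alternating sum telescopes (cf. Lemma
\ref{lemtel}).

Since $U(x)\ll x(\log x)^{-1.35}$ (cf. \cite[\S 2]{JLT}), it follows from
\eqref{alt} that the limit
$$g(x)=\lim_{k\to\infty}(-1)^kw(2^kx)$$
exists for $x>0$ and satisfies $g(2x)=-g(x)$, and that $w(x)-g(x)\to 0$ as
$x\to\infty$. Thus $\alpha$ is the supremum of $|g|$ on any interval
$[x,2x]$, and \eqref{drift} and \eqref{MT2} give:

\begin{coro}\label{coro}
We have
$$\Bigl|\alpha-\max_{x_0\leq x\leq 2x_0}|w(x)|\Bigr|\leq 0.0205
\qquad\text{and}\qquad \alpha\leq 0.9995.$$
\end{coro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notation and results used}\label{parnot}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As usual, $\mu$ and $\Lambda$ are the functions of M\"obius and von Mangoldt,
and $*$ is the Dirichlet convolution. We put $\mu_1(n)=\mu(n)$ for odd $n$,
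$\mu_1(n)=0$ for even $n$, and
$$M(x)=\sum_{n\leq x}\mu(n),\qquad M_1(x)=\sum_{n\leq x}\mu_1(n),\qquad
\psi(x)=\sum_{n\leq x}\Lambda(n).$$
All summatory functions vanish for $x<1$.

The computations of H.~Cohen and F.~Dress (cf. \cite{Dre}) and of G.~Hurst
(cf. \cite{Hur}) give respectively
\begin{align}
|M(x)|&\leq 0.5\sqrt x &&\text{for } 201\leq x\leq 7.7\cdot 10^9,\label{dress}\\
|M(x)|&\leq 0.571\sqrt x &&\text{for } 33\leq x\leq 10^{16}.\label{hurst}
\end{align}
A.~Chirre and H.~A.~Helfgott have proved (cf. \cite{CH1} and \cite{CH2})
that, for $x\geq 1$,
\begin{align}
|M(x)|&\leq \frac{3}{\pi\cdot 10^{10}}\,x+11.39\sqrt x,\label{CHM}\\
|\psi(x)-x|&\leq \frac{\pi}{3\cdot 10^{12}}\,x+113.67\sqrt x.\label{CHpsi}
\end{align}
We also need the bound of A.~Fiori, H.~Kadiri and J.~Swidinsky (cf.
\cite{FKS}), valid for $x>2$:
\begin{equation}\label{FKS}
|\psi(x)-x|\leq 9.22022\,x(\log x)^{3/2}
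\exp\left(-0.8476836\sqrt{\log x}\right).
\end{equation}

We denote by $A_0$, $A_1$, $A_2$ the summatory functions of $\mu_1*\mu_1$,
$\mu*\mu_1$, $\mu*\mu$ respectively. Comparing the Euler factors at $2$, we
get
\begin{equation}\label{MM1}
M(t)=M_1(t)-M_1(t/2)
\end{equation}
and
\begin{equation}\label{AA}
A_1(t)=A_0(t)-A_0(t/2),\qquad A_2(t)=A_1(t)-A_1(t/2).
\end{equation}
We set
\begin{equation}\label{B}
B(t)=\frac13A_0(t)+\frac29A_1(t).
\end{equation}

As in \cite[Lemma 2.1]{JLT}, let $h$ be the multiplicative function supported
on the odd integers and defined, for every odd prime $p$, by
\begin{equation}\label{h}
\sum_{k\geq 0}h(p^k)z^k=\frac{1}{(1+2z)(1-z)^2}=\frac{1}{1-3z^2+2z^3}.
\end{equation}
On the odd integers, $(-2)^{\Omega}$ coincides with $h*\mu_1*\mu_1$, so that
\begin{equation}\label{Uh}
U(x)=\sum_{m\leq x}h(m)A_0(x/m).
\end{equation}
Finally, we write
$$\theta=\frac{\log 2}{\log 3}=0.630929\ldots\qquad\text{and}\qquad
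\eps=4.5\cdot10^{-6}.$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Organization of the article}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Section \ref{parA} measures how far $|M(x)|$ can exceed $\sqrt x/2$ and
derives bounds for $A_2$ and $B$ (cf. Proposition \ref{propA}).

In Section \ref{parw}, these bounds are used to compare $w(2^kx)$ with $w(x)$
(cf. Proposition \ref{propw}).

Theorem \ref{thm} is deduced in Section \ref{parproof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimate of $A_2(t)$ and $B(t)$}\label{parA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The bound \eqref{CHM} for $|M(x)|/x$ does not tend to $0$, while $k$ is
unbounded in \eqref{drift}. The first lemma supplies the missing decay. Its
proof uses a method of L.~Schoenfeld (cf. \cite{Sch}).

\begin{lem}\label{lemM}
For $x\geq e^{1000}$, we have
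$$|M(x)|\leq\frac{x}{4\log^3x}.$$
\end{lem}

\begin{dem}
Put $R(t)=\psi(t)-\lfloor t\rfloor$ and
$$\delta(s)=1.1\cdot10^{-12}\min\left(1,(2400/s)^{19}\right).$$
We claim that
\begin{equation}\label{Rdelta}
|R(t)|\leq t\,\delta(\log t)\qquad\text{for } t\geq e^{225}.
\end{equation}
For $\log t\leq 2400$, this comes from \eqref{CHpsi}. For $s=\log t\geq 2400$,
\eqref{FKS} gives $|R(t)|/t\leq\phi(s)$ with
$$\phi(s)=9.22022\,s^{3/2}e^{-0.8476836\sqrt s}+e^{-s}.$$
We have $\phi(2400)<1.01\cdot10^{-12}$, and $s^{19}\phi(s)$ decreases for
$s\geq2400$ because $0.4238\sqrt{2400}>20.5$. This proves \eqref{Rdelta}.

For $0<s\leq 2400$, we have
$\int_s^\infty\delta\leq 1.1\cdot10^{-12}(2534-s)$, while
$s^2\int_s^\infty\delta$ decreases for $s\geq 2400$. Hence, for all $s>0$,
\begin{equation}\label{intdelta}
s^2\int_s^\infty\delta(r)\,dr\leq 1.1\cdot10^{-12}\cdot\frac4{27}\cdot2534^3
<0.0027.
\end{equation}

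Now fix $Y>e^{1000}$. Let $Z$ be the maximum of $|M(u)|(\log u)^3/u$ on
$[e^{1000},Y]$, attained at $x=e^v$, and suppose that $Z>1/4$. On this
interval, \eqref{CHM} gives $|M(u)|\leq10^{-10}u$. As
$10^{-10}\cdot1350^3<1/4$, we must have $v>1350$. Put $s=v/6>225$ and
$K=e^s$. Since $\log(x/K)=5v/6>1000$, we have
\begin{equation}\label{Zprime}
|M(u)|\leq Z'u\quad\text{for } x/K\leq u\leq x,\qquad\text{with } Z'=1.728\,Z/v^3.
\end{equation}

From $\mu\cdot\log=-\mu*\Lambda$ and $\sum_{dn\leq x}\mu(d)=1$, we get
$$\sum_{n\leq x}\mu(n)\log n=-1-\sum_{dn\leq x}\mu(d)(\Lambda(n)-1).$$
Partial summation and the hyperbola method turn this into
\begin{multline}\label{ident}
vM(x)=\int_1^x\frac{M(u)}u\,du-1-\sum_{n\leq K}(\Lambda(n)-1)M(x/n)\\
+M(x/K)R(K)-\sum_{d\leq x/K}\mu(d)R(x/d).
\end{multline}
By \eqref{Zprime}, the integral is at most $x/K+Z'x$ in absolute value, and
$|M(x/K)R(K)|\leq Z'x$. The identity
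$\sum_n\Lambda(n)\lfloor K/n\rfloor=\log\lfloor K\rfloor!$ gives
$\sum_{n\leq K}\Lambda(n)/n\leq s+\psi(K)/K\leq s+2$, so that the sum over
$n$ in \eqref{ident} is at most $(2s+3)Z'x$ in absolute value.

The function $t\mapsto\delta(v-\log t)/t$ decreases on $[1,x/K]$, and
$\delta(v)\leq\int_v^\infty\delta$ because
$\delta(r)\geq\delta(v)(v/r)^{19}$ for $r\geq v$. Therefore \eqref{Rdelta}
and \eqref{intdelta} yield
$$\frac1x\sum_{d\leq x/K}|R(x/d)|\leq\delta(v)+\int_s^v\delta(r)\,dr
\leq\frac{0.0027}{s^2}=\frac{0.0972}{v^2}.$$
Multiplying \eqref{ident} by $v^2/x$, we obtain
$$Z\leq1.728\left(\frac13+\frac5v\right)Z+0.0972+2v^2e^{-v/6}
\leq0.583\,Z+0.098.$$
Thus $Z<0.24$, a contradiction. As $Y$ is arbitrary, the lemma follows.
\end{dem}

Let us define
$$\eta(u)=\begin{cases}0&\text{if } u\leq2^{32},\\
\max\left(0,|M(u)|-\frac12\sqrt u\right)&\text{if } u>2^{32},\end{cases}
\qquad \eta_1(u)=\sum_{i\geq0}\eta(u/2^i),$$
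and
$$E(t)=2\sum_{d\leq\sqrt t}|\mu(d)|\,\eta(t/d)+2\sqrt t\,\eta(\sqrt t).$$

\begin{lem}\label{lemMM}
For $u>0$, we have
\begin{gather}
|M(u)|\leq\tfrac12\sqrt u+1.22+\eta(u),\qquad |M(u)|\leq\sqrt u+\eta(u),
\label{Meta}\\
|M_1(u)|\leq1.71\sqrt u+\eta_1(u).\label{M1eta}
\end{gather}
\end{lem}

\begin{dem}
For $u<33$, we have $|M(u)|\leq4$, and $|M|$ first takes the values $1,2,3,4$
at $u=1,5,13,31$. This gives \eqref{Meta} in that range. For $33\leq u<201$,
we use \eqref{hurst} and $0.071\sqrt{201}<1.22$. For $u\geq201$, we use
\eqref{dress} and the definition of $\eta$, which give
\begin{equation}\label{M201}
|M(u)|\leq\tfrac12\sqrt u+\eta(u).
\end{equation}

For $u<33$, we have $|M_1(u)|\leq7$, and $|M_1|$ first takes the values
$1,\ldots,7$ at $u=1,7,11,13,19,29,31$. Hence $|M_1(u)|\leq1.26\sqrt u$
there. By \eqref{MM1} and \eqref{hurst}, the ratio $|M_1(u)|/\sqrt u$ is then
successively bounded by $1.462$ for $u<66$, by $1.605$ for $u<132$ and by
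$1.706$ for $u<264$. For $u\geq264$, \eqref{M1eta} follows from its validity
at $u/2$, by \eqref{MM1}, \eqref{M201} and $\frac12+1.71/\sqrt2<1.71$.
\end{dem}

\begin{lem}\label{lemQ}
For $D\geq1$, we have
\begin{equation}\label{Q}
\sum_{d\leq D}\frac{|\mu(d)|}{\sqrt d}\leq\frac43\sqrt D,\qquad
\sum_{d\leq D}\frac{|\mu_1(d)|}{\sqrt d}\leq\frac89\sqrt D+\frac19
\end{equation}
and
\begin{equation}\label{Qlog}
\sum_{d\leq D}\frac{|\mu(d)|}{d}\leq\frac43+\frac23\log D.
\end{equation}
\end{lem}

\begin{dem}
For $D\leq7$, \eqref{Q} is checked directly. Let $N(y)$ be the number of
positive integers $d\leq y$ divisible neither by $4$ nor by $9$, and $N_1(y)$
the number of those which are odd. The functions $N(y)-2y/3$ and
$N_1(y)-4y/9$ have period $36$, and inspection of one period shows that both
reach their maximum at $y=7$. So, for $y\geq7$,
$$N(y)-N(7)\leq\tfrac23(y-7)\qquad\text{and}\qquad
N_1(y)-N_1(7)\leq\tfrac49(y-7).$$
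By partial summation, the terms with $7<d\leq D$ contribute at most
$\frac43(\sqrt D-\sqrt7)$ and $\frac89(\sqrt D-\sqrt7)$ to the two sums. This
proves \eqref{Q}. One more partial summation gives \eqref{Qlog}.
\end{dem}

\begin{lem}\label{lemeta}
For $t>0$, we have
\begin{equation}\label{sumeta}
\sum_{d\geq1}\eta(t/d)\leq\eps t,\qquad\sum_{d\geq1}\eta_1(t/d)\leq2\eps t
\end{equation}
and
\begin{equation}\label{sumE}
\sum_{j\in\mathbb Z}\frac{E(2^jt)}{2^jt}\leq7.1\cdot10^{-4}.
\end{equation}
\end{lem}

\begin{dem}
Let $e_i$ be the supremum of $\eta(u)/u$ on $I_i=(2^i,2^{i+1}]$, so that
$e_i=0$ for $i\leq31$. As $2^{53}<10^{16}$ and $2^{2000}>e^{1000}$, we deduce
from \eqref{hurst}, \eqref{CHM} and Lemma \ref{lemM} that
$$e_i\leq\begin{cases}0.071\cdot2^{-i/2}&\text{for } 32\leq i\leq52,\\
11\cdot2^{-i/2}+10^{-10}&\text{for } 53\leq i\leq2000,\\
0.76/i^3&\text{for } i>2000.\end{cases}$$
We have $\sum_{i\geq n}2^{-i/2}\leq3.415\cdot2^{-n/2}$ and
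$\sum_{i\geq n}i\,2^{-i/2}\leq(3.415\,n+8.25)2^{-n/2}$. Hence
\begin{align}
\sum_ie_i&\leq(3.71+0.40+0.20+0.10)\cdot10^{-6}<\eps,\label{se}\\
\sum_ii\,e_i&\leq(1.275+0.220+2.001+3.800)\cdot10^{-4}<7.3\cdot10^{-4}.
\label{sie}
\end{align}

The integers $d$ with $t/d\in I_i$ lie in an interval $[D,2D)$, so the sum of
their reciprocals is at most $1$. With \eqref{se}, this gives the first
inequality of \eqref{sumeta}. The second follows by applying the first to
$t,t/2,t/4,\ldots$

Put $t_j=2^jt$. The left-hand side of \eqref{sumE} is
$$2\sum_j\sum_{d\leq t_j/d}\frac{|\mu(d)|}{d}\,\frac{\eta(t_j/d)}{t_j/d}
+2\sum_j\frac{\eta(\sqrt{t_j})}{\sqrt{t_j}}.$$
Given $i$ and $d$, exactly one $j$ satisfies $t_j/d\in I_i$, and the
corresponding term occurs only if $d\leq2^{i+1}$. Exactly two values of $j$
satisfy $\sqrt{t_j}\in I_i$. By \eqref{Qlog}, the above expression is
therefore at most
$$\sum_ie_i\left(\frac83+\frac43(i+1)\log2+4\right)
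\leq\sum_ie_i\,(0.925\,i+7.6),$$
and \eqref{sumE} follows from \eqref{se} and \eqref{sie}.
\end{dem}

\begin{prop}\label{propA}
For $t\geq1$, we have
\begin{equation}\label{A2}
\frac49|A_2(t)|\leq\frac{16}{27}\,t^{3/4}+1.53\sqrt t+\frac49E(t)
\end{equation}
and
\begin{equation}\label{Bmaj}
|B(t)|\leq1.619\,t^{3/4}+1.77\sqrt t+4\eps t.
\end{equation}
\end{prop}

\begin{dem}
Put $u=\sqrt t$. The hyperbola method gives
\begin{align*}
A_2(t)&=2\sum_{d\leq u}\mu(d)M(t/d)-M(u)^2,\\
A_1(t)&=\sum_{d\leq u}\mu_1(d)M(t/d)+\sum_{d\leq u}\mu(d)M_1(t/d)-M(u)M_1(u),\\
A_0(t)&=2\sum_{d\leq u}\mu_1(d)M_1(t/d)-M_1(u)^2.
\end{align*}
If $a,b\in[0,u]$ satisfy $a\leq a'+a''$ and $b\leq b'+b''$ with nonnegative
$a',a'',b',b''$, then $ab\leq a'b'+u(a''+b'')$. Moreover, \eqref{sumeta}
implies $\eta(u)\leq\eps u$ and $\eta_1(u)\leq2\eps u$. So Lemma \ref{lemMM}
yields
\begin{gather*}
M(u)^2\leq u+2u\eta(u),\qquad |M(u)M_1(u)|\leq1.71\,u+3\eps t,\\
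M_1(u)^2\leq1.71^2u+4\eps t.
\end{gather*}
We bound the sums over $d$ by Lemma \ref{lemMM}, \eqref{Q} and
\eqref{sumeta}, and obtain
\begin{align*}
|A_2(t)|&\leq\tfrac43t^{3/4}+(2.44+1)\sqrt t+E(t),\\
|A_1(t)|&\leq\left(\tfrac49+1.71\cdot\tfrac43\right)t^{3/4}
+\left(\tfrac1{18}+1.22+1.71\right)\sqrt t+6\eps t\\
&\leq2.725\,t^{3/4}+2.99\sqrt t+6\eps t,\\
|A_0(t)|&\leq1.71\cdot\tfrac{16}9\,t^{3/4}
+\left(1.71\cdot\tfrac29+1.71^2\right)\sqrt t+8\eps t\\
&\leq3.04\,t^{3/4}+3.31\sqrt t+8\eps t.
\end{align*}
The first bound gives \eqref{A2}. The other two, with \eqref{B}, give
\eqref{Bmaj}.
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding $(-1)^kw(2^kx)-w(x)$}\label{parw}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lem}\label{lemh}
We have
\begin{equation}\label{hnorm}
\sum_{m\geq1}\frac{|h(m)|}{m^{3/4}}<12.3,\qquad
\sum_{m\geq1}\frac{|h(m)|}{m}<2.33
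\end{equation}
and, for $x\geq1$,
\begin{equation}\label{hsqrt}
\sum_{m\leq x}|h(m)|\sqrt{x/m}\leq43\,x^\theta.
\end{equation}
\end{lem}

\begin{dem}
Changing $z$ to $-z$ in \eqref{h} produces a series with nonnegative
coefficients, so that
\begin{equation}\label{habs}
\sum_{k\geq0}|h(p^k)|z^k=F(z),\qquad\text{where }
F(z)=\frac1{1-3z^2-2z^3}.
\end{equation}
We have to bound the product of $F(p^{-\sigma})$ over the primes $p\geq p_0$,
for the three pairs $(\sigma,p_0)$ of the table below. The function
$z^{-2}\log F(z)$ increases on $(0,1/2)$. If $\lambda$ exceeds its value at
$17^{-\sigma}$, then $F(p^{-\sigma})\leq(1-p^{-2\sigma})^{-\lambda}$ for
$p\geq17$. Hence
$$\prod_{p\geq p_0}F(p^{-\sigma})\leq P\,T^\lambda,\quad\text{with }
P=\prod_{p_0\leq p\leq13}F(p^{-\sigma}),\quad
T=\zeta(2\sigma)\prod_{p\leq13}\left(1-p^{-2\sigma}\right).$$
From $\zeta(3/2)=2.61237\ldots$, $\zeta(2)=1.64493\ldots$ and
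$\zeta(2\theta)=4.414\ldots$, we get the following values.
$$\begin{array}{c|c|c|c|c|c}
\sigma&p_0&\lambda&P<&T<&P\,T^\lambda<\\ \hline
3/4&3&3.32&8.460&1.1182&12.3\\
1&3&3.32&2.191&1.0170&2.33\\
\theta&5&3.51&3.915&1.4020&12.9
\end{array}$$
The first two rows give \eqref{hnorm}.

In \eqref{hsqrt}, the prime $3$ is treated separately. Partial fractions in
\eqref{habs} give
$$|h(3^k)|=\frac{2^{k+2}+(-1)^k(3k+5)}9.$$
Let $t\geq1$, let $n$ be the largest integer with $3^n\leq t$, and put
$r=2/\sqrt3$. The sequence $(3k+5)3^{-k/2}$ decreases, so its alternating
partial sums are at most $5$. Since $r^n\leq t^{\theta-1/2}$, we get
\begin{align*}
\sum_{k=0}^n|h(3^k)|\sqrt{t/3^k}
&\leq\sqrt t\left(\frac49\cdot\frac{r^{n+1}-1}{r-1}+\frac59\right)\\
&\leq\frac49\cdot\frac r{r-1}\,r^n\sqrt t\leq3.32\,t^\theta.
\end{align*}
We write $m=3^km'$ with $3\nmid m'$ and apply this to $t=x/m'$. By the third
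row of the table, the sum in \eqref{hsqrt} is at most
$3.32\cdot12.9\,x^\theta\leq43\,x^\theta$.
\end{dem}

For $x>0$, let us define
$$b(x)=\frac1x\sum_{m\leq x}h(m)B(x/m)\qquad\text{and}\qquad
a(x)=\frac4{9x}\sum_{m\leq x}h(m)A_2(x/m).$$

\begin{lem}\label{lemtel}
For $x>0$ and every integer $k\geq1$, we have
\begin{equation}\label{tel}
(-1)^kw(2^kx)-w(x)=(-1)^kb(2^kx)-b(x)+\sum_{j=1}^k(-1)^ja(2^jx).
\end{equation}
\end{lem}

\begin{dem}
By \eqref{AA} and \eqref{B}, the polynomial identity
$$1=(1+2z)\left(\frac13+\frac29(1-z)\right)+\frac49(1-z)^2$$
translates into
$$A_0(t)=B(t)+2B(t/2)+\frac49A_2(t).$$
Inserting this in \eqref{Uh} gives $U(y)/y=b(y)+b(y/2)+a(y)$ for $y>0$. With
\eqref{rec}, we obtain
$$\bigl(w(y)-b(y)\bigr)+\bigl(w(y/2)-b(y/2)\bigr)=a(y).$$
We take $y=2^jx$, multiply by $(-1)^j$ and sum over $1\leq j\leq k$.
\end{dem}

\begin{prop}\label{propw}
For $x\geq1$ and every integer $k\geq1$, we have
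\begin{equation}\label{wk}
\left|(-1)^kw(2^kx)-w(x)\right|\leq
\frac{59}{x^{1/4}}+\frac{305}{x^{1-\theta}}+8.5\cdot10^{-4}.
\end{equation}
\end{prop}

\begin{dem}
Proposition \ref{propA} and Lemma \ref{lemh} show that, for $y\geq1$,
\begin{align}
|b(y)|&\leq\frac{19.92}{y^{1/4}}+\frac{76.2}{y^{1-\theta}}+4.2\cdot10^{-5},
\label{bmaj}\\
|a(y)|&\leq\frac{7.29}{y^{1/4}}+\frac{65.8}{y^{1-\theta}}
+\frac49\sum_{m\geq1}\frac{|h(m)|}m\,\frac{E(y/m)}{y/m}.\label{amaj}
\end{align}
We insert these bounds in \eqref{tel}. As $7.29/(2^{1/4}-1)<38.6$, the
coefficient of $x^{-1/4}$ is at most
$$19.92\left(1+2^{-k/4}\right)+38.6\left(1-2^{-k/4}\right)<59.$$
As $65.8/(2^{1-\theta}-1)<226$, the coefficient of $x^{\theta-1}$ is at most
$$76.2\left(1+2^{-k(1-\theta)}\right)+226\left(1-2^{-k(1-\theta)}\right)<305.$$
By \eqref{sumE} with $t=x/m$ and by \eqref{hnorm}, the last terms of
\eqref{bmaj} and \eqref{amaj} contribute at most
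$$2\cdot4.2\cdot10^{-5}+\frac49\cdot2.33\cdot7.1\cdot10^{-4}<8.5\cdot10^{-4}.$$
Adding the three contributions gives \eqref{wk}.
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm}}\label{parproof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have $x_0^{-1/4}<2.991\cdot10^{-4}$ and $x_0^{\theta-1}<6.28\cdot10^{-6}$.
So, for $x\geq x_0$, the right-hand side of \eqref{wk} is smaller than
$$0.01765+0.00192+0.00085<0.0205,$$
which is \eqref{drift}.

Every $x\geq x_0$ can be written as $x=2^ky$ with $k\geq0$ and
$x_0\leq y<2x_0$. From \eqref{MT2} and, if $k\geq1$, from \eqref{drift}, we
get
$$|w(x)|<0.979+0.0205=0.9995,$$
which is \eqref{sun2}.

The range $3078\leq x<x_0$ is covered by \eqref{MT1}. Hence \eqref{sun}
holds, and Theorem \ref{thm} is proved. \hfill$\Box$

\medskip

Corollary \ref{coro} locates $\alpha$ only to within $0.0205$, so the exact
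value requested in \cite[Problem 16]{HKMN} is still unknown. Most of this
uncertainty comes from the term $59\,x^{-1/4}$ of \eqref{wk}. A tabulation of
$A_0$ should reduce it substantially.

It is conjectured in \cite{JLT} that, for every real $c\geq2$, the inequality
$$\Bigl|\sum_{n\leq x}(-c)^{\Omega(n)}\Bigr|<x^{\log c/\log2}$$
holds for all large $x$. The case $c=3$ is proved there, and Theorem
\ref{thm} gives the case $c=2$. The general case is not treated here.

\begin{thebibliography}{99}

\bibitem{CH1} A. Chirre and H. A. Helfgott, Optimal bounds for sums of
bounded arithmetic functions, preprint (2025), arXiv:2511.14736.

\bibitem{CH2} A. Chirre and H. A. Helfgott, Optimal bounds for sums of
non-negative arithmetic functions, preprint (2025), arXiv:2512.15709.

\bibitem{Dre} F. Dress, Fonction sommatoire de la fonction de M\"obius,
1.~Majorations exp\'erimentales, Experiment. Math. 2 (1993), 89--98.

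\bibitem{FKS} A. Fiori, H. Kadiri and J. Swidinsky, Sharper bounds for the
Chebyshev function $\psi(x)$, J. Math. Anal. Appl. 527 (2023), 127426.

\bibitem{Gro} E. Grosswald, The average order of an arithmetic function,
Duke Math. J. 23 (1956), 41--44.

\bibitem{HKMN} A. Hamieh, H. Kadiri, G. Martin and N. Ng, Comparative prime
number theory problem list, arXiv:2407.03530.

\bibitem{Hur} G. Hurst, Computations of the Mertens function and improved
bounds on the Mertens conjecture, Math. Comp. 87 (2018), 1013--1028.

\bibitem{JLT} D. R. Johnston, N. Leong and S. Tudzi, New bounds and progress
towards a conjecture on the summatory function of $(-2)^{\Omega(n)}$,
arXiv:2408.04143.

\bibitem{Man} R. Manna, Explicit estimates of the weighted sum
$S(x)=\sum_{n\leq x}(-2)^{\Omega(n)}\log(x/n)$, arXiv:2607.08318.

\bibitem{MT} M. J. Mossinghoff and T. S. Trudgian, Oscillations in weighted
arithmetic sums, Int. J. Number Theory 17 (2021), 1697--1716.

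\bibitem{Sch} L. Schoenfeld, An improved estimate for the summatory function
of the M\"obius function, Acta Arith. 15 (1969), 221--233.

\bibitem{Sun} Z.-W. Sun, On a pair of zeta functions, Int. J. Number Theory
12 (2016), 2323--2342.

\end{thebibliography}

\end{document}
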